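\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On a Theorem of E. Mukhin and V. Tarasov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(x)$ be a polynomial solution of $p''-h'p'+(nx+b)p=0$, where $h=x^3/3+ax$.
We give a short elementary proof of the theorem of E. Mukhin and V. Tarasov which reduces
$x^kp(-x)e^h$, $0\leq k\leq n$, to an explicit multiple of $e^h/p^2$ modulo derivatives.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns a monic polynomial $p(x)$ which solves the equation
\begin{equation}\label{ode}
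y''-h'y'+(nx+b)y=0,\qquad h(x)=\frac{x^3}{3}+ax.
\end{equation}
Such polynomials describe the elementary eigenfunctions of a quartic oscillator.
Eremenko and Gabrielov \cite{EG} conjectured that $\bigl(p^2(-x)-c/p^2(x)\bigr)e^{h}$
has an elementary primitive for a suitable constant $c$, and predicted the value of $c$.
Mukhin and Tarasov deduced both statements from a more precise result,
\cite[Theorem 7.1]{MT}. Their proof, the only earlier one known to us, uses
the periods of a two-dimensional cohomology space, connection formulas,
the bispectral dual equation and the steepest descent method.

We obtain the same result from one identity of rational functions. It says that
\begin{equation}\label{idea}
\frac{d^{n+1}}{dx^{n+1}}\left(p(x)\int\frac{e^{h(x)}}{p^2(x)}\,dx\right)=(-1)^np(-x)e^{h(x)},
\end{equation}
and it is checked by differentiating \eqref{ode} and comparing leading terms.
The theorem then follows by integration by parts and Taylor's formula.
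None of the four tools listed above is needed.

The ingredients of \eqref{idea} have appeared before. The second solution $p\int e^h/p^2$
is used in both \cite{EG} and \cite{MT}. In our notation, the operator $(d/dx)^{n+1}$ is the
Darboux--Crum transformation which Eremenko and Gabrielov, following a suggestion of V. Marchenko,
combine with the reflection $x\mapsto -x$ to study level crossings in \cite{EG}.
For such differentiation of the Heun and confluent Heun equations, see \cite{T}, \cite{F}.
Our contribution is to evaluate this transformation on the second solution and to observe
that the theorem follows at once. Related orthogonality properties of $p(x)$ are studied in \cite{BCG}.

\medskip

Section \ref{prelim sec} fixes the notation. In Section \ref{diff sec} we prove \eqref{idea}.
Section \ref{det sec} reproduces a determinant computation from \cite{MT}, which is needed
only for the corollaries. The main results, Theorem \ref{main} and Corollary \ref{square},
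are in Section \ref{const sec}.

\section{Preliminary remarks}\label{prelim sec}
Throughout, $a,b\in\C$ and $n\in\Z_{\geq 0}$. For $q\in\C(x)$ put
\[
Dq=q'+h'q,\qquad\text{so that}\qquad (qe^h)'=(Dq)e^h.
\]
The notation $q_1\sim q_2$ means that $q_1-q_2=Ds$ for some $s\in\C(x)$.
Since $D(rq)=r'q+rDq$, we have $rDq\sim -r'q$. Repeating this $j$ times gives the rule of
integration by parts:
\begin{equation}\label{parts}
r\,D^jq\sim(-1)^jr^{(j)}q,\qquad r,q\in\C(x).
\end{equation}

A non-zero rational function equals $\alpha x^d+O(x^{d-1})$ at infinity, with $\alpha\neq0$ and $d\in\Z$.
We call $\alpha x^d$ its leading term and $d$ its degree.
The map $D$ multiplies the leading term by $x^2$.

Following \cite{MT}, a polynomial solution of \eqref{ode} is called a {\it wave polynomial}.
From now on $p(x)$ is a monic wave polynomial.

\begin{lem}\label{unique}
The degree of $p$ is $n$, and every rational solution of \eqref{ode} is a constant multiple of $p$.
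\end{lem}
\begin{proof}
If $y$ has leading term $\alpha x^d$, then the left side of \eqref{ode} is
$(n-d)\alpha x^{d+1}+O(x^d)$. So every non-zero rational solution has degree $n$.
If $\alpha x^n$ is the leading term of a solution $y$, then $y-\alpha p$ is a solution
which does not have degree $n$. Hence it is zero.
\end{proof}

Put $e_k(x)=x^k/k!$ for $k\geq 0$ and $e_k(x)=0$ for $k<0$. Write
\[
p(x)=\sum_{s=0}^np_se_s(x),\qquad p_s=p^{(s)}(0),\qquad p_n=n!.
\]

\section{When the equation is differentiated $n+1$ times}\label{diff sec}
Here is the rational form of \eqref{idea}.

\begin{prop}\label{key}
We have
\begin{equation}\label{identity}
\sum_{j=0}^nD^j\left(\frac{p^{(n-j)}(x)}{p^2(x)}\right)=(-1)^np(-x).
\end{equation}
\end{prop}
\begin{proof}
Call the left side $q(x)$. Its $j$-th summand has degree $3j-2n$, and the last summand,
$D^n(1/p)$, has leading term $x^n$. So the leading term of $q$ is $x^n$.
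By Lemma \ref{unique}, it remains to show that $q(-x)$ solves \eqref{ode}.

In a disc containing no roots of $p$, let $I$ be a primitive of $e^h/p^2$ and let $y=pI$.
Then $pI''+(2p'-h'p)I'=0$, so $y$ solves \eqref{ode}. Add up the equalities
\[
\bigl(p^{(n-j)}I\bigr)^{(j+1)}-\bigl(p^{(n-j+1)}I\bigr)^{(j)}
=\bigl(p^{(n-j)}e^h/p^2\bigr)^{(j)},\qquad j=0,\dots,n.
\]
The left sides telescope and $p^{(n+1)}=0$, whence $y^{(n+1)}=qe^h$.

By the Leibniz rule, the $m$-th derivative of equation \eqref{ode} is
\[
y^{(m+2)}-h'y^{(m+1)}+\bigl((n-2m)x+b\bigr)y^{(m)}+m(n+1-m)y^{(m-1)}=0.
\]
For $m=n+1$ the last term disappears, and we get
\[
D^2q-h'Dq+\bigl(b-(n+2)x\bigr)q=0.
\]
Here $D^2q-h'Dq=(Dq)'=q''+h'q'+2xq$. Therefore
\[
q''+h'q'+(b-nx)q=0
\]
in the disc, and hence identically. As $h'$ is even, this is equation \eqref{ode} for $q(-x)$.
\end{proof}

For example, if $n=1$, then $p=x-b$ and $a=-b^2$, and \eqref{identity} reads
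$1/p^2+D(1/p)=h'/p=x+b$.

\section{A determinant}\label{det sec}
The operator $A=(d/dx)^2-h'\,d/dx+nx$ acts on the space $V$ of polynomials of degree at most $n$ by
\begin{equation}\label{A}
Ae_k=e_{k-2}-ae_{k-1}+(n-k)(k+1)e_{k+1},\qquad k=0,\dots,n.
\end{equation}
Let $\chi(\la)=\det(A+\la)$, the determinant being taken on $V$.
The next lemma and its proof are those of \cite[Section 6]{MT}.

\begin{lem}\label{det}
We have $\chi'(b)=(-1)^n\sum_{s=0}^np_sp_{n-s}$.
\end{lem}
\begin{proof}
Let $M=(M_{ij})_{i,j=0}^n$ be the matrix of $A+b$ in the basis $e_0,\dots,e_n$, and let
$\widehat M$ be its adjugate. By Lemma \ref{unique}, the kernel of $M$ is spanned by the column $(p_i)$.
By \eqref{A}, $M_{ij}=M_{n-j,n-i}$, so the left kernel is spanned by the row $(p_{n-j})$.
Since $M\widehat M=\widehat MM=0$, there is a constant $\kappa$ with
$\widehat M_{ij}=\kappa p_ip_{n-j}$ for all $i,j$.

Deleting row $0$ and column $n$ of $M$ leaves a triangular matrix with diagonal entries
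$(n-k)(k+1)$, $k=0,\dots,n-1$. Thus $\widehat M_{n0}=(-1)^n(n!)^2=(-1)^np_n^2$,
and $\kappa=(-1)^n$. Finally, $\chi'(b)=\tr\widehat M$.
\end{proof}

\section{The constants}\label{const sec}
The following two statements are Theorem 7.1 and Corollary 7.2 of \cite{MT}.

\begin{thm}\label{main}
Every monic wave polynomial $p(x)=\sum_{s=0}^np_se_s(x)$ satisfies
\[
e_k(-x)p(-x)\sim\frac{(-1)^np_{n-k}}{p^2(x)},\qquad k=0,\dots,n.
\]
\end{thm}
\begin{proof}
Multiply \eqref{identity} by $e_k(-x)$ and apply \eqref{parts} to each summand.
The $j$-th derivative of $e_k(-x)$ is $(-1)^je_{k-j}(-x)$, so with $i=k-j$ we obtain
\[
(-1)^ne_k(-x)p(-x)\sim\frac1{p^2(x)}\sum_{i=0}^k\frac{(-x)^i}{i!}\,p^{(n-k+i)}(x).
\]
The polynomial $p^{(n-k)}$ has degree $k$, and the last sum is its Taylor expansion about $x$,
evaluated at $0$. Thus the sum equals $p^{(n-k)}(0)=p_{n-k}$.
\end{proof}

In particular, $r(x)p(-x)$ is equivalent to a constant multiple of $1/p^2(x)$ for every
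$r\in V$, which is \cite[Theorem 4.1]{MT}.

\begin{cor}\label{square}
Every monic wave polynomial satisfies
\[
p^2(-x)\sim\frac{c}{p^2(x)},\qquad c=\frac{d}{d\la}\det(A+\la)\Big|_{\la=b}.
\]
\end{cor}
\begin{proof}
Multiply the $k$-th relation of Theorem \ref{main} by $p_k$, sum over $k$, and use Lemma \ref{det}.
\end{proof}

It remains to pass to the normalization of \cite{EG}. For $B\in\C$, put
\[
H(z)=\frac{z^3}{3}-Bz,\qquad L=\frac{d^2}{dz^2}-\bigl(z^4-2Bz^2+2(n+1)z\bigr).
\]
Let $Q(\la)$ be the monic characteristic polynomial of $L$ on the invariant space
spanned by $z^ke^H$, $k=0,\dots,n$.

\begin{cor}\label{EG cor}
Let $P(z)$ be a monic polynomial of degree $n$ with $L(Pe^H)=\mu Pe^H$.
Then, for some polynomial $S(z)$,
\[
\left(P^2(-z)-\frac{C}{P^2(z)}\right)e^{-2H(z)}
=\frac{d}{dz}\left(\frac{S(z)}{P(z)}\,e^{-2H(z)}\right),\qquad C=\frac{Q'(\mu)}{(-4)^n}.
\]
\end{cor}
\begin{proof}
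Take $\beta^3=-2$, $x=\beta z$ and $a=2B/\beta$. Then $h(x)=-2H(z)$ and
$e^{-H}Le^H=\beta^2A+B^2$. Hence $p(x)=\beta^nP(z)$ is a monic wave polynomial with
$b=(B^2-\mu)/\beta^2$, and
\[
Q(\la)=(-\beta^2)^{n+1}\chi\bigl((B^2-\la)/\beta^2\bigr),\qquad Q'(\mu)=(-\beta^2)^n\chi'(b).
\]
By Corollary \ref{square}, $p^2(-x)-\chi'(b)/p^2(x)=Ds$ for some $s\in\C(x)$.
The roots of $p$ are simple by the uniqueness theorem for \eqref{ode}, and $D$ raises the order
of each finite pole by one. So $sp$ is a polynomial. Multiplying by $\beta^{-2n}e^h$, we get
the required formula with $C=\beta^{-4n}\chi'(b)=(-4)^{-n}Q'(\mu)$.
\end{proof}

In \cite{EG} the hypothesis is stated as the vanishing of all residues of $e^{-2H}/P^2$.
For $P$ with simple roots, the case considered in \cite{MT}, the two hypotheses agree.
Indeed, the residue at a root is $-e^{-2H}(P''+2H'P')/(P')^3$. So all residues vanish exactly when
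$P$ divides $P''+2H'P'$, and the quotient is then $2nz$ plus a constant.

Let us also indicate the link with the argument of \cite{MT}.
Multiply \eqref{identity} by $e^{h(x)-ux}$ and integrate by parts along a contour which avoids
the roots of $p$ and whose ends go to infinity in directions where $x^3<0$. The result is
\[
(-1)^n\int p(-x)e^{h(x)-ux}\,dx=\int\sum_{j=0}^nu^jp^{(n-j)}(x)\,\frac{e^{h(x)-ux}}{p^2(x)}\,dx.
\]
This is \cite[Proposition 5.3]{MT}, the step for which the steepest descent method is used there.

\begin{thebibliography}{BCG}

\bibitem[BCG]{BCG} M. Bertola, E. Chavez-Heredia, T. Grava,
{\it Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlev\'e II},
arXiv:2203.16889.

\bibitem[EG]{EG} A. Eremenko, A. Gabrielov,
{\it Quasi-exactly solvable quartic: elementary integrals and asymptotics},
arXiv:1104.2305.

\bibitem[F]{F} P. Fiziev,
{\it Novel relations and new properties of confluent Heun's functions and their derivatives of arbitrary order},
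arXiv:0904.0245.

\bibitem[MT]{MT} E. Mukhin, V. Tarasov,
{\it On conjectures of A. Eremenko and A. Gabrielov},
arXiv:1201.3589.

\bibitem[T]{T} K. Takemura,
{\it Integral transformation and Darboux transformation of Heun's differential equation},
arXiv:0911.2162.

\end{thebibliography}
\end{document}
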